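\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rtw}{r_{\mathrm{tw}}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\lay}{lay}

\title{Ramsey graphs of bounded treewidth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \emph{$s$-colour treewidth Ramsey number} of a graph $H$ is the least treewidth of a graph that has a monochromatic copy of $H$ however its edges are $s$-coloured. We prove that it is bounded in terms of $s$ and the treewidth and maximum degree of $H$. This answers a question of Kam\v{c}ev, Liebenau, Wood and Yepremyan.

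\medskip\noindent
More generally, we characterise the classes of graphs whose treewidth Ramsey numbers are bounded, and the answer is the same for all $s\ge2$. These classes include the graphs of bounded pathwidth and the $1$-subdivisions of graphs of bounded treewidth. They do not include every class of bounded treewidth that excludes a fixed tree.
\end{abstract}

\section{Introduction}

Given graphs $G$ and $H$, write $G\to_s H$ if every colouring of $E(G)$ with $s$ colours yields a monochromatic copy of $H$. The \emph{$s$-colour treewidth Ramsey number} of $H$ is
\[
\rtw(H;s)=\min\{\tw(G): G\to_s H\},
\]
where $\tw$ denotes treewidth. Graphs are finite unless we say otherwise.

The same definition can be made for any graph parameter, and one may then ask whether a graph on which the parameter is small has a Ramsey graph on which it is small. For the clique number this is true, by theorems of Folkman \cite{folkman} and Ne\v{s}et\v{r}il and R\"odl \cite{nr}. Burr, Erd\H{o}s and Lov\'asz \cite{bel} showed that it is also true for the chromatic number. For the maximum degree there is a partial result of Horn, Milans and R\"odl \cite{hmr}, which implies that graphs of bounded degree and bounded treewidth have Ramsey graphs of bounded degree; see Collado and Mubayi \cite{cm} for recent work in this direction. The same graphs have Ramsey graphs with linearly many edges, as proved by Kam\v{c}ev, Liebenau, Wood and Yepremyan \cite{klwy} for two colours and by Berger et al.\ \cite{berger} in general.

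These constructions rely on expanders or on regular graphs of large girth, so they give no bound on the treewidth of the host. When vertices are coloured instead of edges, hosts of bounded treewidth always suffice for targets of bounded treewidth, as shown by Ding, Oporowski, Sanders and Vertigan \cite{dosv}. For edge colourings this fails. Kam\v{c}ev, Liebenau, Wood and Yepremyan \cite{klwy} proved that $\rtw(T;2)$ is unbounded even on trees $T$, and indeed that the degeneracy of the host cannot be bounded. Their trees have large degrees, and they asked whether $\rtw(H;2)$ is bounded in terms of the treewidth and the maximum degree of $H$ together. We show that it is, for any number of colours.

\begin{thm}\label{thm:degree}
For all $k,\Delta,s$ there is $w$ such that every graph $H$ with treewidth at most $k$ and maximum degree at most $\Delta$ satisfies $\rtw(H;s)\le w$.
\end{thm}

Large degrees are not an obstacle in themselves. For instance, subdividing every edge of the trees in \cite{klwy} once makes their treewidth Ramsey numbers bounded.

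\begin{thm}\label{thm:families}
For all $k,s$ there is $w$ such that $\rtw(H;s)\le w$ whenever $\tw(H)\le k$ and one of the following holds.
\begin{enumerate}[label=\rm(\alph*)]
\item $H$ is bipartite, and all vertices on one side have degree at most $k$.
\item $H$ is obtained from some graph by subdividing every edge at least once.
\item $H$ has pathwidth at most $k$.
\end{enumerate}
\end{thm}

Each class in these two theorems excludes some tree as a subgraph. One might therefore guess that, among graphs of bounded treewidth, large trees are the only obstruction. This is false.

\begin{thm}\label{thm:example}
There are bipartite graphs $H_1,H_2,\dots$ of treewidth at most $3$, none containing the complete ternary tree of height $3$, such that $\rtw(H_n;2)\to\infty$.
\end{thm}

\subsection{Our main result}

All three theorems follow from a characterisation, for which we need a labelled form of tree-decomposition.

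A \emph{frame} is a finite rooted tree $F$ with a set $\beta(v)$ for each node $v$, such that $\beta(v)=\emptyset$ if $v$ is the root, and $\beta(v)\subseteq\beta[p]$ if $v$ has parent $p$. Here $\beta[p]=\beta(p)\cup\{p\}$. The \emph{width} of the frame is $\max_v|\beta(v)|$. The frame \emph{carries} a graph $H$ if $V(H)\subseteq V(F)$ and every edge of $H$ has the form $uv$ with $u\in\beta(v)$. It is standard that $\tw(H)\le k$ if and only if some frame of width at most $k$ carries $H$: the sets $\beta[v]$ are the bags of a rooted tree-decomposition that introduces one vertex at a time. A path in $F$ is \emph{vertical} if one of its ends is an ancestor of the other.

\begin{defn}\label{def:layout}
A \emph{layout} of $H$ is a frame $F$ carrying $H$, with a labelling of $E(F)$ by positive integers, such that the following hold.
\begin{enumerate}[label=\rm(L\arabic*)]
\item\label{L1} For every edge $uv$ of $H$, the smallest label on the path from $u$ to $v$ in $F$ is even.
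\item\label{L2} If the smallest label on a vertical path is even, then it occurs only once on that path.
\end{enumerate}
The \emph{layout number} $\lay(H)$ is the least $d\ge1$ such that $H$ has a layout of width at most $d$ with labels in $[d]=\{1,\dots,d\}$.
\end{defn}

The labellings are reminiscent of Simon's factorisation forests \cite{simon} and of Colcombet's version of them for trees \cite{colcombet}. Note that a layout of $H$ is also a layout of each of its subgraphs.

\begin{thm}\label{thm:main}
There is a function $f$ such that, for every graph $H$ and every $s\ge2$,
\[
\frac{\lay(H)-1}{2}\le\rtw(H;s)\le f(\lay(H),s).
\]
\end{thm}

In particular, $\rtw(H;s)$ is bounded in terms of $s$ and $\rtw(H;2)$. The theorem also settles the corresponding problem for hosts that exclude a minor, when there are at least four colours.

\begin{cor}\label{cor:equivalent}
The following are equivalent for a class $\mathcal H$ of graphs.
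\begin{enumerate}[label=\rm(\roman*)]
\item The layout number is bounded on $\mathcal H$.
\item For every $s$, the function $\rtw(\,\cdot\,;s)$ is bounded on $\mathcal H$.
\item There is $t$ such that every $H\in\mathcal H$ has a $K_t$-minor-free graph $G$ with $G\to_4H$.
\item The function $\rtw(\,\cdot\,;2)$ is bounded on $\mathcal H$.
\end{enumerate}
\end{cor}

The main new tool is a partition theorem for simplicial complexes in which every small face can be extended (Theorem~\ref{thm:partition}). It strengthens the vertex-colouring result mentioned above by allowing each face to have its own colouring, with no consistency between different faces.

\subsection*{Structure of the paper}

Section~\ref{sec:overview} outlines the argument. In Section~\ref{sec:patterns} we define a class of ordered hypergraphs, called patterns, and prove a Ramsey lemma for them. We use it in Section~\ref{sec:complexes} to prove the partition theorem. Theorem~\ref{thm:main} and Corollary~\ref{cor:equivalent} are proved in Section~\ref{sec:main}. In Section~\ref{sec:layouts} we deduce Theorems~\ref{thm:degree}, \ref{thm:families} and~\ref{thm:example}.

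\section{Proof overview}\label{sec:overview}

Consider a layout, and delete the tree edges with the smallest label. If this label is odd, then no edge of $H$ joins two of the resulting pieces. If it is even, then there is one top piece, and every other piece is attached to a bounded number of its vertices. So a layout describes how to build $H$ by a bounded number of rounds of these two operations.

For the lower bound we divide a host of treewidth $w$ into zones of smaller treewidth, arranged in a tree. Edges between zones are coloured according to the parity of their depth, and edges inside zones are coloured recursively. Both colour classes then have layout number at most $2w+1$.

For the upper bound we use a host of treewidth $w$ in which every clique on at most $w$ vertices has a later common neighbour. We call such a system of cliques \emph{$w$-rich}. The proof is by induction on the number of labels. An odd label is easy to handle, because the common neighbourhood of a small clique is still rich. For an even label we need a colour $c$ and a rich subsystem in which every clique is completely joined, in colour $c$, to some further rich system. It is not hard to split any one clique into $s$ parts so that the $c$th part has this property for colour $c$. However, the splittings of different cliques are unrelated.

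This leads to the partition theorem. Suppose that $\D_1,\dots,\D_s$ are families of cliques, each meeting every $k$-rich subsystem. We want a single clique such that, in any $s$-colouring of its vertices, some colour class contains a member of every $\D_c$. We obtain it by showing that the families contain certain fixed hypergraphs of large chromatic number, namely the patterns.

To find a pattern we use induction on $k$. A family $\D$ that meets every $k$-rich system gives each clique $A$ an ordinal rank, with the following property. Every $(k-1)$-rich system attached to $A$ contains a clique $B$ for which either $A\cup B\in\D$ or $B$ has smaller rank than $A$. We embed the pattern block by block, each time making the ranks of certain marked sets as small as possible. This is in the spirit of the minimal bad sequence argument of Nash-Williams \cite{nw}. If the second alternative prevented us from embedding the next block, then the Ramsey lemma for patterns would produce a copy of an earlier block with smaller ranks, which is impossible.

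\section{Colouring patterns}\label{sec:patterns}

A \emph{signature} is a finite linearly ordered set $I$ in which every index $i$ has a \emph{level} $k(i)\in\{0,1,2,\dots\}$. A \emph{signature map} $\iota:J\to I$ is an injection that preserves order and levels. We call $J$ \emph{simpler} than $I$ if, at the highest level where their numbers of indices differ, $J$ has fewer. This relation is well-founded, so we may use it for recursion and induction.

An \emph{$I$-system} $P$ consists of a finite linearly ordered set $V(P)$ and, for each $i\in I$, a family $E_i(P)$ of subsets of $V(P)$, called edges. Given a $J$-system $Q$ and a signature map $\iota:J\to I$, an \emph{$\iota$-embedding} of $Q$ in $P$ is a strictly increasing map $V(Q)\to V(P)$ that sends $E_j(Q)$ into $E_{\iota(j)}(P)$ for every $j\in J$.

\begin{defn}[patterns]\label{def:pattern}
If $I=\emptyset$, then every $I$-system is an \emph{$I$-pattern}. Otherwise let $m$ be the last index of $I$, and let $I^-=I\setminus\{m\}$.

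If $k(m)=0$, then an $I$-pattern is an $I^-$-pattern $P$ together with $E_m(P)=\{\{v\}:v\in V(P)\}$.

If $k(m)\ge1$, then an $I$-pattern $P$ is built from a sequence of disjoint \emph{blocks} $P_1,\dots,P_t$, where $P_l$ is an $I_l$-pattern. The signature $I_l$ ends with a new index $*$, and the members of $\A_l=E_*(P_l)$ are the \emph{marked sets} of the block. In order, $I_l$ consists of
\begin{itemize}
\item the indices of $I^-$, with their original levels;
\item one index of level $k(m)-1$ for each set $A\in\A_1\cup\dots\cup\A_{l-1}$, in lexicographic order;
\item the index $*$, also of level $k(m)-1$.
\end{itemize}
The set $V(P)$ is the concatenation of $V(P_1),\dots,V(P_t)$. We put $E_i(P)=\bigcup_lE_i(P_l)$ for $i\in I^-$, and
\[
E_m(P)=\{A\cup B:\ A\in\A_p,\ B\in E_A(P_l),\ 1\le p<l\le t\}.
\]
\end{defn}

Each $I_l$ is simpler than $I$, so the recursion is legitimate. By induction, edges at an index of level $k$ have size $2^k$. In particular, marked sets are non-empty, and those of earlier blocks precede those of later blocks lexicographically. As an example, the patterns with a single index of level $1$ are the complete multipartite graphs whose parts are intervals.

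An \emph{$s$-colouring} of an $I$-system $P$ colours $V(P)$ and each family $E_i(P)$, each from its own non-empty palette of at most $s$ colours. The next lemma is the main result of this section.

\begin{lem}\label{lem:ramsey}
Let $I$ be a signature and $s\ge1$. Let $\mathcal Q$ be a finite list of pairs $(Q,\iota)$, where $Q$ is a $J$-pattern for some signature $J$ and $\iota:J\to I$ is a signature map. Then there is an $I$-pattern $P$ with the following property.

For every $s$-colouring of $P$ there are colours $c$ and $(c_i)_{i\in I}$, from the respective palettes, such that each $(Q,\iota)\in\mathcal Q$ has an $\iota$-embedding in $P$ under which every vertex has colour $c$ and, for each $j$, every edge of $E_j(Q)$ has colour $c_{\iota(j)}$.
\end{lem}

\begin{cor}\label{cor:nonempty}
For every $k$ there is a pattern $Q^k$ that has a single index, of level $k$, and at least one edge.
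\end{cor}

\begin{proof}
For $k=0$ take one vertex. For $k\ge1$ use two blocks. The first is $Q^{k-1}$, so it has a marked set $A$. By Lemma~\ref{lem:ramsey} there is an $I_2$-pattern in which $Q^{k-1}$ embeds with its index sent to $A$. Take this as the second block.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:ramsey}}

We make the blocks homogeneous one after another and then apply Ramsey's theorem to their positions. Letzter, Pokrovskiy and Yepremyan use this technique in their Ramsey lemma for ordered forests \cite[Section~4]{lpy}. Here the signature of each block depends on the earlier blocks, which is why the lemma treats a whole list of signature maps at once.

\begin{proof}
We use induction on $I$. For $I=\emptyset$ the lemma is the pigeonhole principle. Otherwise let $m$ be the last index of $I$. Say that $(Q,\iota)$ \emph{uses} $m$ if $m$ is in the image of $\iota$. In that case $m$ is the image of the last index of $Q$.

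Suppose that $k(m)=0$. Delete the last index from each pair that uses $m$, and apply induction to $I^-$ with $s^2$ colours. The resulting pattern works, as we see by giving each vertex $v$ the pair formed by the colours of $v$ and $\{v\}$.

Now suppose that $k(m)\ge1$. Let $t\ge2$ be at least the number of blocks of every listed pattern that uses $m$. By Ramsey's theorem, choose $T$ such that whenever the elements of $[T]$ are coloured with $s^{|I|}$ colours and its pairs with $s$ colours, both colourings are constant on some $t$-set.

We choose the blocks $P_1,\dots,P_T$ of $P$ in order. The earlier blocks determine $I_l$. We obtain $P_l$ from the induction hypothesis for $I_l$, with $s^T$ colours and the following finite list:
\begin{enumerate}[label=\rm(\alph*)]
\item every $(Q,\iota)\in\mathcal Q$ that does not use $m$, with $\iota$ regarded as a map into $I_l$;
\item every block of every listed pattern that uses $m$, paired with every signature map from the signature of that block to $I_l$.
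\end{enumerate}

Fix an $s$-colouring of $P$. We colour the blocks in the order $P_T,\dots,P_1$. Once $P_l$ is coloured, its defining property supplies a vertex colour $c^l$ and a colour $c^l_i$ for each $i\in I_l$. The colouring of $P_l$ is as follows.
\begin{itemize}
\item Vertices, and edges with an index in $I^-$, keep their colours from $P$.
\item For a marked set $A$ of an earlier block, an edge $B\in E_A(P_l)$ receives the colour of $A\cup B\in E_m(P)$.
\item A marked set $A\in\A_l$ receives the vector $(c^{l'}_A)_{l<l'\le T}$.
\end{itemize}
All palettes have size at most $s^T$. Write the vector $c^l_*$ as $(c(l,l'))_{l<l'\le T}$. By the choice of $T$ there are $l_1<\dots<l_t$ and colours $c$ and $(c_i)_{i\in I}$ such that
\[
c^{l_q}=c,\qquad c^{l_q}_i=c_i\ \ (i\in I^-),\qquad c(l_p,l_q)=c_m\ \ (p<q).
\]

If $(Q,\iota)$ does not use $m$, then by (a) it has the required embedding in $P_{l_1}$. Otherwise let $Q_1,Q_2,\dots$ be the blocks of $Q$. We embed $Q_q$ in $P_{l_q}$ for $q=1,2,\dots$, sending marked sets to marked sets. The embeddings of $Q_1,\dots,Q_{q-1}$ preserve the lexicographic order of their marked sets. Together with $\iota$ and $*\mapsto*$, they therefore define a signature map from the signature of $Q_q$ to $I_{l_q}$. By (b), we can embed $Q_q$ along this map with the colours $c^{l_q}$ and $(c^{l_q}_i)_{i\in I_{l_q}}$.

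The union of these maps is an $\iota$-embedding of $Q$. Vertices and edges with an index in $I^-$ have the required colours. Any other edge is sent to a set $A\cup B$ where, for some $p<q$, the marked set $A\in\A_{l_p}$ has colour $c^{l_p}_*$ and the edge $B\in E_A(P_{l_q})$ has colour $c^{l_q}_A$. Hence $A\cup B$ has colour $c^{l_q}_A=c(l_p,l_q)=c_m$.
\end{proof}

\section{Partitioning rich complexes}\label{sec:complexes}

A \emph{complex} is a family of finite subsets of $\N$ that is closed under taking subsets. Its members are \emph{faces}, and their elements are its \emph{vertices}. Write $A<B$ if every element of $A$ is smaller than every element of $B$.

\begin{defn}
A complex $\K$ is \emph{$k$-rich} if $\emptyset\in\K$ and, for every face $A$ with $|A|\le k$, there is $v$ such that $A<\{v\}$ and $A\cup\{v\}\in\K$.
\end{defn}

For a finite set $A\subseteq\N$, define the subcomplex
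\[
\K_A=\{B:\ A<B,\ A\cup B\in\K\}.
\]
If $A\subseteq A'$, then $\K_{A'}\subseteq\K_A$. If $\K$ is $w$-rich and $A$ is a face with $|A|\le w$, then $\K_A$ is $(w-|A|)$-rich. Our aim in this section is the following partition theorem.

\begin{thm}\label{thm:partition}
For all $k\ge0$ and $s\ge1$ there is $N=N(k,s)$ with the following property. Let $\K$ be an $N$-rich complex with subcomplexes $\F_1,\dots,\F_s$. Suppose that every face of $\K$ of size at most $N$ can be written as $A_1\cup\dots\cup A_s$ with $A_c\in\F_c$. Then some $\F_c$ has a $k$-rich subcomplex.
\end{thm}

An \emph{up-set} is a family of finite subsets of $\N$ that is closed under taking finite supersets. An up-set $\D$ is \emph{$k$-blocking in $\K$} if it meets every $k$-rich subcomplex of $\K$. It is then also $k$-blocking in every subcomplex of $\K$. We deduce the theorem from the fact that blocking up-sets contain all patterns.

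\begin{lem}\label{lem:embed}
For every $I$-pattern $P$ there is $w(P)$ with the following property. Let $\K$ be a $w(P)$-rich complex and, for each $i\in I$, let $\D_i$ be an up-set that is $k(i)$-blocking in $\K$. Then there is a strictly increasing map $\varphi:V(P)\to\N$ whose image is a face of $\K$ and which sends $E_i(P)$ into $\D_i$ for every $i$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:partition} using Lemma~\ref{lem:embed}]
Let $I=[s]$, with all levels equal to $k$. Apply Lemma~\ref{lem:ramsey} with $s$ colours to the list of pairs $(Q^k,\iota_c)$ for $c\in[s]$, where $\iota_c$ sends the index of $Q^k$ to $c$. Let $P$ be the resulting pattern, and put $N=\max\{w(P),|V(P)|\}$.

Suppose that no $\F_c$ has a $k$-rich subcomplex. Then the up-set $\D_c$ of finite sets outside $\F_c$ is $k$-blocking in $\K$. Let $\varphi$ be given by Lemma~\ref{lem:embed}, and write its image as $A_1\cup\dots\cup A_s$ with $A_c\in\F_c$. Give each vertex $v$ of $P$ a colour $c$ with $\varphi(v)\in A_c$, and colour the edges arbitrarily. By the choice of $P$, one colour $c$ has the property that every $E_i(P)$ contains an edge whose vertices all have colour $c$. Taking $i=c$, we find a subset of $A_c$ in $\D_c$. This contradicts $A_c\in\F_c$.
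\end{proof}

\subsection{Ranks}

For an up-set $\D$ and a finite set $A$, let $\D/A$ be the up-set $\{B:A\cup B\in\D\}$. The next lemma passes from $k$-blocking to $(k-1)$-blocking. It reflects the familiar decomposition of a $k$-tree into a tree of $(k-1)$-trees; see, for example, \cite{dmw}.

\begin{lem}\label{lem:rank}
Let $k\ge1$ and let $\D$ be $k$-blocking in $\K$. There is an increasing sequence of up-sets $\LL_\alpha$, indexed by ordinals, such that the following hold, where $\LL_{<\alpha}=\bigcup_{\gamma<\alpha}\LL_\gamma$.
\begin{enumerate}[label=\rm(R\arabic*)]
\item\label{R1} If $A\in\LL_\alpha$, then $(\D/A)\cup\LL_{<\alpha}$ is $(k-1)$-blocking in $\K_A$.
\item\label{R2} Some $\LL_\alpha$ contains every finite subset of $\N$.
\end{enumerate}
\end{lem}

\begin{proof}
Recursively, let $\LL_\alpha$ consist of all finite sets $A$ for which $(\D/A)\cup\LL_{<\alpha}$ is $(k-1)$-blocking in $\K_A$. Enlarging $A$ enlarges $\D/A$ and shrinks $\K_A$, so $\LL_\alpha$ is an up-set. The sequence is increasing, so it is eventually constant, with value $\LL$ say. For every finite $A\notin\LL$ there is then a $(k-1)$-rich complex $\M(A)\subseteq\K_A$ that is disjoint from $(\D/A)\cup\LL$.

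For \ref{R2} it suffices to show that $\emptyset\in\LL$. Suppose otherwise, and let
\[
\M=\{A_0\cup B:\ A\notin\LL,\ A_0\subseteq A,\ B\in\M(A)\}.
\]
This is a non-empty subcomplex of $\K$. It is disjoint from $\D$, because $A\cup B\notin\D$ and $\D$ is an up-set.

We obtain a contradiction by showing that $\M$ is $k$-rich. Let $A_0\cup B$ be as above, of size at most $k$. If $|B|\le k-1$, then there is $v$ with $B<\{v\}$ and $B\cup\{v\}\in\M(A)$. Since $A<\{v\}$, this vertex extends $A_0\cup B$ in $\M$. If $|B|=k$, then $A_0=\emptyset$. As $B\notin\LL$, the complex $\M(B)$ is defined, and any of its vertices extends $B$ in $\M$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:embed}}

\begin{proof}
We use induction on $I$. For $I=\emptyset$ take $w(P)=|V(P)|$. Otherwise let $m$ be the last index, and write $k=k(m)$ and $\D=\D_m$.

Suppose that $k=0$. For each vertex $v$ of $\K$ the complex $\{\emptyset,\{v\}\}$ is $0$-rich, so $\{v\}\in\D$. The result therefore follows from the case of $I^-$.

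Now let $k\ge1$, and use the notation of Definition~\ref{def:pattern}. For $p<l$ and $A\in\A_p$, let $\iota_A:I_p\to I_l$ send $*$ to $A$ and fix all other indices. This is a signature map, since $A$ comes after every member of $\A_1\cup\dots\cup\A_{p-1}$. For each $l$, let $P'_l$ be the $I_l$-pattern given by Lemma~\ref{lem:ramsey} for two colours and the list
\[
(P_l,\mathrm{id}),\qquad (P_p,\iota_A)\quad\text{for all $p<l$ and $A\in\A_p$}.
\]
Since $I_l$ is simpler than $I$, we may define $w(P)=|V(P)|+\max_l w(P'_l)$.

Given $\K$ and the up-sets, let $(\LL_\alpha)$ be the sequence from Lemma~\ref{lem:rank} for $\D$. We define $\varphi$ one block at a time. Suppose that it is defined on $P_1,\dots,P_{l-1}$ and that its image so far is a face $Y_{l-1}$, where $Y_0=\emptyset$. Call a strictly increasing map $V(P_l)\to\N$ \emph{$(l,\alpha)$-good} if its image is a face of $\K_{Y_{l-1}}$ and it sends
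\begin{itemize}
\item $E_i(P_l)$ into $\D_i$, for every $i\in I^-$;
\item $E_A(P_l)$ into $\D/\varphi(A)$, for every $A\in\A_1\cup\dots\cup\A_{l-1}$;
\item $\A_l$ into $\LL_\alpha$.
\end{itemize}
We show below that such a map exists for some $\alpha$. We let $\alpha_l$ be the least such ordinal, and extend $\varphi$ by an $(l,\alpha_l)$-good map. After the last block, $\varphi$ has all the required properties, by the definition of $E_m(P)$.

To prove existence, apply the induction hypothesis to $P'_l$ in the $w(P'_l)$-rich complex $\K_{Y_{l-1}}$. For $i\in I^-$ use the up-set $\D_i$, and for $*$ use the family of all finite sets. For an index $A\in\A_p$ with $p<l$, use
\[
(\D/\varphi(A))\cup\LL_{<\alpha_p}.
\]
As $\varphi(A)\in\LL_{\alpha_p}$, this up-set is $(k-1)$-blocking in $\K_{\varphi(A)}$ by \ref{R1}, and hence also in $\K_{Y_{l-1}}$. Let $\psi:V(P'_l)\to\N$ be the resulting map.

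For each such index $A$, colour an edge $B\in E_A(P'_l)$ white if $\psi(B)\in\D/\varphi(A)$, and black otherwise. Thus $\psi(B)\in\LL_{<\alpha_p}$ whenever $B$ is black and $A\in\A_p$. Colour everything else white. Let $(c_i)_{i\in I_l}$ be the colours supplied by the choice of $P'_l$.

Suppose that $c_A$ is black for some marked set $A$. Take the first such $A$, and say that $A\in\A_p$. Compose the corresponding $\iota_A$-embedding of $P_p$ in $P'_l$ with $\psi$. The image of the composition is a face of $\K_{Y_{l-1}}\subseteq\K_{Y_{p-1}}$, and it sends $E_i(P_p)$ into $\D_i$ for $i\in I^-$. Every $A'\in\A_1\cup\dots\cup\A_{p-1}$ precedes $A$, so $c_{A'}$ is white and $E_{A'}(P_p)$ is sent into $\D/\varphi(A')$. Finally, $\A_p$ is sent into $\LL_{<\alpha_p}$. Since $\A_p$ is finite and non-empty, the composition is $(p,\gamma)$-good for some $\gamma<\alpha_p$. This contradicts the choice of $\alpha_p$.

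So every $c_A$ is white. Composing the corresponding $\mathrm{id}$-embedding of $P_l$ in $P'_l$ with $\psi$ gives an $(l,\alpha)$-good map, where $\alpha$ is as in \ref{R2}.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We begin with two immediate properties of a frame $F$. A \emph{subtree} means any connected subgraph, rooted at its node closest to the root of $F$.
\begin{enumerate}[label=\rm(F\arabic*)]
\item\label{F1} If $u\in\beta(v)$, then $u$ is a proper ancestor of $v$, and $u\in\beta(x)$ for every node $x\ne u$ on the path from $u$ to $v$.
\item\label{F2} If $S$ is a subtree with root $r$, then $\beta(v)\setminus V(S)\subseteq\beta(r)$ for all $v\in V(S)$.
\end{enumerate}
We regard a subtree $S$ as a frame with the sets $\beta(v)\cap V(S)$. If $F$ is a layout of $H$, then $S$ is a layout of the subgraph induced by $V(H)\cap V(S)$.

Let $\K$ be a complex whose faces of size two are coloured. A \emph{$c$-copy} in $\K$ of a layout $F$ of $H$ is an injection $\varphi:V(F)\to\N$ such that $\varphi(\beta[v])\in\K$ for every node $v$, and every edge of $H$ is sent to a face of colour $c$. The two bounds in Theorem~\ref{thm:main} come from the following propositions.

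\begin{prop}\label{prop:upper}
For all $d,s\ge1$ and $m_1,\dots,m_s\in[d+1]$ there is $w$ with the following property. For $c\in[s]$, let $F_c$ be a layout of a graph $H_c$, with width at most $d$ and labels in $\{m_c,\dots,d\}$. Let $\K$ be a $w$-rich complex whose faces of size two are coloured from $[s]$. Then $\K$ contains a $c$-copy of $F_c$ for some $c$.
\end{prop}

\begin{prop}\label{prop:lower}
Let $G$ be carried by a frame $F$ of width at most $w$. Then $E(G)$ can be $2$-coloured so that, for each colour, some labelling of $E(F)$ from $[2w+1]$ makes $F$ a layout of the spanning subgraph in that colour.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main} using Propositions~\ref{prop:upper} and~\ref{prop:lower}]
If $G\to_sH$ and $\tw(G)=w$, then $H$ lies in one of the two colour classes from Proposition~\ref{prop:lower}. Hence $\lay(H)\le2w+1$.

For the upper bound let $d=\lay(H)$, and take $w$ from Proposition~\ref{prop:upper} with $m_1=\dots=m_s=1$. Build an infinite graph $U$ on $\N$ by adding the vertices in order, joining each to a clique of at most $w$ earlier vertices. Do this so that every clique of size at most $w$ is eventually used. The cliques of $U$ form a $w$-rich complex, and every finite subgraph of $U$ has treewidth at most $w$. By Proposition~\ref{prop:upper}, with $H_c=H$ for all $c$, every $s$-colouring of $E(U)$ has a monochromatic copy of $H$. By compactness, some finite subgraph $G$ of $U$ satisfies $G\to_sH$. So we may take $f(d,s)=w$.
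\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equivalent}]
Theorem~\ref{thm:main} gives (iv)$\Rightarrow$(i)$\Rightarrow$(ii). Graphs of treewidth $w$ have no $K_{w+2}$ minor, so (ii)$\Rightarrow$(iii).

For (iii)$\Rightarrow$(iv) we use a theorem of DeVos et al.\ \cite{devos}: for every $t$ there is $w$ such that the edges of any $K_t$-minor-free graph $G$ can be partitioned into two spanning subgraphs $G_1,G_2$ of treewidth at most $w$. If $G\to_4H$, then $G_1\to_2H$ or $G_2\to_2H$, since otherwise we could combine colourings of $G_1$ and $G_2$ with disjoint palettes.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}}

\begin{proof}
We use downward induction on $m_1+\dots+m_s$. If $m_c=d+1$ for some $c$, then $F_c$ is a single node and there is nothing to prove. Otherwise, let $w'\ge1$ work for every sequence obtained by increasing one $m_c$ by one. With $N$ as in Theorem~\ref{thm:partition}, put
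\[
N_1=N(w',s),\qquad N_2=N(w',s^{N_1}),\qquad w=N_1+N_2+w'+d.
\]
Suppose that $\K$ contains no $c$-copy of $F_c$ for any $c$. Call the components left after deleting the edges labelled $m_c$ from $F_c$ the \emph{pieces} of $F_c$. Applying the induction hypothesis with $F_c$ replaced by one of its pieces, we obtain the following.
\begin{enumerate}[label=$(\dagger)$]
\item\label{dagger} For every $c$, every $w'$-rich subcomplex of $\K$ contains a $c$-copy of every piece of $F_c$.
\end{enumerate}
These copies can be chosen to avoid any given finite set. Indeed, a $w'$-rich complex has arbitrarily large vertices, so it remains $w'$-rich when all vertices below a given bound are deleted. In what follows we always avoid the vertices already used.

\subsubsection*{Case 1: some $m_c$ is odd}

By \ref{L1}, no edge of $H_c$ joins two different pieces. We define a $c$-copy $\varphi$ of $F_c$ piece by piece, starting from the root. Let $S$ be the next piece, let $r$ be its root, and put $A=\varphi(\beta(r))$. Then $A$ is a face of size at most $d$, so $\K_A$ is $w'$-rich. By \ref{dagger}, we can extend $\varphi$ by a $c$-copy of $S$ in $\K_A$. For $v\in V(S)$, property \ref{F2} gives
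\[
\varphi(\beta[v])\subseteq A\cup\varphi(\beta[v]\cap V(S))\in\K.
\]
We end with a $c$-copy of $F_c$, a contradiction.

\subsubsection*{Case 2: every $m_c$ is even}

Let $\F_c$ consist of the faces $A\in\K$ for which there is a $w'$-rich complex $\M\subseteq\K_A$ such that all pairs between $A$ and the vertices of $\M$ have colour $c$. Each $\F_c$ is a subcomplex of $\K$.

Let $Y$ be a face with $|Y|\le N_1$, so that $\K_Y$ is $N_2$-rich. Classify each vertex $v$ of $\K_Y$ by the function $Y\to[s]$ that sends $u$ to the colour of $uv$. There are at most $s^{N_1}$ classes. Applying Theorem~\ref{thm:partition} to the subcomplexes induced by the classes, we find a $w'$-rich complex $\M\subseteq\K_Y$ whose vertices all have the same function $g$. This complex shows that $g^{-1}(c)\in\F_c$ for every $c$. Thus $Y$ is a union of one face from each $\F_c$.

A second application of Theorem~\ref{thm:partition} now gives a colour $c$ and a $w'$-rich complex $\K'\subseteq\F_c$. Let $R$ be the piece containing the root of $F_c$. By \ref{dagger}, there is a $c$-copy $\varphi$ of $R$ in $\K'$.

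Let $S$ be any other piece, with root $r$. By \ref{L2}, no vertical path has two edges labelled $m_c$, so the parent of $r$ lies in $R$. Hence $A=\varphi(\beta(r))$ is a face of $\K'$. Let $\M\subseteq\K_A$ witness that $A\in\F_c$, and use \ref{dagger} to extend $\varphi$ by a $c$-copy of $S$ in $\M$. As in Case~1, $\varphi(\beta[v])\in\K$ for all $v\in V(S)$. By \ref{F2}, an edge of $H_c$ with exactly one end in $S$ has its other end in $\beta(r)$, so it is sent to a pair of colour $c$. Doing this for every $S$ gives a $c$-copy of $F_c$, again a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:lower}}

The colouring is a form of the standard one by the parity of breadth-first layers, as used for example in \cite{devos}, applied recursively.

\begin{proof}
We use induction on $w$. If $w=0$, then $G$ has no edges, and we label every edge of $F$ by $1$.

Let $w\ge1$. For a node $r$, define
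\[
Z(r)=\{r\}\cup\{v:\ v\text{ is a descendant of }r\text{ and }\beta(v)\cap\beta(r)\ne\emptyset\}.
\]
By \ref{F1}, this set spans a subtree with root $r$. The subtree has width at most $w-1$, since $\beta(r)$ is disjoint from it. Partition $F$ into \emph{zones} as follows. The first zone is $Z(r)$ for the root $r$ of $F$. Whenever a node $r'$ is outside a zone but has its parent in that zone, $Z(r')$ is a new zone. The zones form a rooted tree in the natural way.

If $Z(r')$ is a child of $Z(r)$, then $\beta(r')\subseteq Z(r)\cup\beta(r)$ by \ref{F2}. Also $\beta(r')\cap\beta(r)=\emptyset$, because $r'\notin Z(r)$. So $\beta(r')\subseteq Z(r)$. By \ref{F2} again, every edge of $G$ lies inside a zone or joins a zone to its parent.

Use the colours $0$ and $1$. Colour the edges of $G$ inside each zone by induction. Give the colour $j\bmod 2$ to the edges of $G$ between a zone at depth $j$ and its parent. For the colour $c$, label $F$ as follows. Inside each zone, add $2$ to the labels given by induction. Label the tree edge that enters a zone at depth $j$ by $2$ if $j\equiv c\pmod2$, and by $1$ otherwise.

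Conditions \ref{L1} and \ref{L2} hold for paths inside a zone. If an edge of colour $c$ joins two zones, then the path between its ends has exactly one tree edge between zones, and this has label $2$. This proves \ref{L1}. Along a vertical path, the edges between zones are labelled alternately by $1$ and $2$. So if the smallest label is $2$, it occurs only once. This proves \ref{L2}.
\end{proof}

\section{Estimating layout numbers}\label{sec:layouts}

By Theorem~\ref{thm:main}, the remaining results in the introduction are statements about layout numbers. Our upper bounds all come from one lemma.

\begin{lem}\label{lem:attach}
Let $\tw(H)\le k$, let $X\subseteq V(H)$ and let $b\ge1$. Suppose that every component of $H[X]$ has at most $b$ vertices, and that every component $D$ of $H-X$ has at most $b$ neighbours in $X$ and satisfies $\lay(D)\le b$. Then $\lay(H)\le(k+3)b^2$.
\end{lem}

\begin{proof}[Proof of Theorems~\ref{thm:degree} and~\ref{thm:families} using Lemma~\ref{lem:attach}]
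A graph on $b$ vertices has layout number at most $2b$, as we may take $F$ to be a path with distinct even labels. So the lemma bounds $\lay(H)$ whenever the components of both $H[X]$ and $H-X$ have bounded size, and the latter have boundedly many neighbours.

Alon, Ding, Oporowski and Vertigan \cite{adov} proved that, for all $k$ and $\Delta$, there is $b$ such that every graph of treewidth at most $k$ and maximum degree at most $\Delta$ has a vertex $2$-colouring whose monochromatic components have at most $b$ vertices. Let $X$ be one of the colour classes. Each component of $H-X$ has at most $b\Delta$ neighbours, so Theorem~\ref{thm:degree} follows.

For Theorem~\ref{thm:families}(a), let $X$ be the side on which the degrees are unrestricted. For (b), let $X$ contain all original vertices and, from each subdivided edge with internal vertices $x_1,\dots,x_h$, the vertices $x_i$ with $i$ even and $i<h$. Then $X$ is independent, and each component of $H-X$ has at most two vertices and two neighbours.

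For (c) we use induction on the pathwidth $k$. If $k=0$, then $H$ has no edges and $\lay(H)=1$. Otherwise fix a path-decomposition with non-empty bags of size at most $k+1$. Let $Y_1$ be the first bag, and let $Y_{j+1}$ be the first bag after $Y_j$ that is disjoint from $Y_j$, for as long as there is one. The bags $Y_j$ are pairwise disjoint, and every bag meets one of them. Hence $H-\bigcup_jY_j$ has pathwidth at most $k-1$.

Put $X=Y_1\cup Y_3\cup\cdots$. Each bag separates the vertices occurring only before it from those occurring only after it. So every component of $H[X]$ lies in a single $Y_j$. Likewise, for every component $D$ of $H-X$ there is an odd $j$ such that the neighbours of $D$ lie in $Y_j\cup Y_{j+2}$, and $D$ meets no chosen bag except possibly $Y_{j+1}$. (Bags that do not exist are taken to be empty.) The induction hypothesis and Lemma~\ref{lem:attach}, applied to $D$ and $V(D)\cap Y_{j+1}$, bound $\lay(D)$ in terms of $k$. A second application, to $H$ and $X$, bounds $\lay(H)$.
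\end{proof}

\subsection{Proof of Lemma~\ref{lem:attach}}

\begin{proof}
Let $H'$ be the graph whose vertices are the components of $H[X]$, two of them being adjacent if some component of $H-X$ has neighbours in both. Take a tree-decomposition of $H$ of width at most $k$. In each bag, replace a vertex of $X$ by its component in $H[X]$, and replace a vertex of a component $D$ of $H-X$ by all the components of $H[X]$ adjacent to $D$. A component $C$ of $H[X]$ together with its adjacent components of $H-X$ is connected in $H$, so the new bags containing $C$ form a subtree. We thus obtain a tree-decomposition of $H'$ with bags of size at most $(k+1)b$.

Let $F'$ be a frame of width less than $(k+1)b$ carrying $H'$, with sets $\beta'(C)$. Regard any node outside $V(H')$ as a set consisting of one new vertex. Replace each node $C$ by a vertical path through its vertices, labelled $4,6,8,\dots$. Join the bottom of this path to the tops of the paths of the children of $C$ by edges labelled $3$. For $x\in C$, let $\beta(x)$ consist of the vertices of $C$ above $x$ and the vertices of all members of $\beta'(C)$.

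Now let $D$ be a component of $H-X$. The components of $H[X]$ adjacent to $D$ form a clique in $H'$, so they all belong to $\beta'[C]$ for some node $C$. Take a layout witnessing $\lay(D)\le b$, and attach its root to the bottom of the path of $C$ by an edge labelled $2$. Increase the labels in this layout by $2$, and add the neighbours of $D$ in $X$ to each of its sets $\beta(v)$.

The result is a frame carrying $H$ whose width and labels are at most $(k+3)b^2$. The smallest possible label is $2$. It occurs at most once on any vertical path, and it occurs on the path between the ends of every edge from $X$ to $H-X$. A vertical path whose smallest label is even and larger than $2$ lies inside the path of one node $C$ or inside the layout of one component $D$. So does the path between the ends of every remaining edge of $H$. Hence \ref{L1} and \ref{L2} hold.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:example}}

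In a layout of $H$, write $u\prec v$ if $u$ is a proper ancestor of $v$. A \emph{chain} is a sequence of edges $u_1x_1,\dots,u_hx_h$ of $H$, with $u_i\prec x_i$ for all $i$, such that
\[
u_i\prec u_{i+1}\prec x_i\prec x_{i+1}\qquad\text{for }1\le i<h.
\]

\begin{lem}\label{lem:chain}
In a layout of width at most $d$ with labels in $[d]$, every chain has fewer than $d2^d$ edges.
\end{lem}

\begin{proof}
Let $h_j$ be the largest length of a chain for which all labels on the path from $u_1$ to $x_h$ are at least $j$. Then $h_{d+1}=0$, so it suffices to show that $h_j\le2h_{j+1}+d$.

Take such a chain. We may assume that an edge $e$ of this path has label $j$. It lies between $u_i$ and $x_i$ for some $i$, so $j$ is even by \ref{L1}. By \ref{L2}, no other edge of the path has label $j$. Let $z$ be the lower end of $e$. Whenever $e$ lies between $u_i$ and $x_i$, we have $u_i\in\beta(z)$ by \ref{F1}. So this happens for at most $d$ values of $i$. The remaining edges form one chain above $e$ and one below it, each of length at most $h_{j+1}$.
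\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The graph $H_n$ has three vertex classes $V$, $X$ and $Y$, and is built in $n$ rounds. Start with one edge $v_0x_0$, where $v_0\in V$ and $x_0\in X$, and call the pair $(v_0,x_0)$ \emph{active}. In each round, do the following for every active pair $(v,x)$.
\begin{itemize}
\item Add $n$ new vertices $v'$ to $V$.
\item For each $v'$, add $n$ new vertices $x'$ to $X$, each adjacent to $v$ and $v'$.
\item For each $x'$, add $n$ new vertices $y$ to $Y$, each adjacent to $x$ and $x'$.
\end{itemize}
The pairs $(v',x')$ created in this way are the active pairs of the next round.

The graph is bipartite, with sides $X$ and $V\cup Y$. Root a tree at $v_0$, with child $x_0$ and $\beta(x_0)=\{v_0\}$. In each step give $v'$, $x'$ and $y$ the parents $x$, $v'$ and $x'$ respectively, and put
\[
\beta(v')=\{v,x\},\qquad\beta(x')=\{v,x,v'\},\qquad\beta(y)=\{x,x'\}.
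\]
This frame shows that $\tw(H_n)\le3$.

Order the classes as $V<X<Y$. Each class is independent, and each vertex has at most two neighbours in earlier classes. So in a copy of a complete ternary tree, every non-leaf has a child in a later class. Such a tree therefore has height at most $2$.

Now let $d=\lay(H_n)$, fix a layout witnessing this, and suppose that $n>2d$. We claim that
\begin{equation}\label{eq:common}
\text{if $u\ne v$ are adjacent or have more than $d$ common neighbours, then $v\prec u$ or $u\in\beta(v)$.}
\end{equation}
This is clear for adjacent vertices. In the other case, some common neighbour $z$ is outside $\beta(v)$, so $v\prec z$. If $z\prec u$, we are done. Otherwise $u\in\beta(z)$, so $u$ and $v$ are both ancestors of $z$. If $u\prec v$, then $u\in\beta(v)$ by \ref{F1}. This proves \eqref{eq:common}.

We choose pairs $(v_i,x_i)$ for $i=1,\dots,n$, each created from the previous one. Given $(v_i,x_i)$, choose one of its $n$ new vertices $v_{i+1}$ outside $\beta(v_i)$. Then choose one of the $n$ corresponding vertices $x_{i+1}$ outside $\beta(v_{i+1})\cup\beta(x_i)$. By \eqref{eq:common},
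\[
v_i\prec v_{i+1}\prec x_{i+1}\qquad\text{and}\qquad x_i\prec x_{i+1}.
\]
Hence the edges $v_0x_1,v_1x_2,\dots,v_{n-1}x_n$ form a chain, and $n<d2^d$ by Lemma~\ref{lem:chain}.

So in every case $n\le d2^d$. Thus $\lay(H_n)\to\infty$, and Theorem~\ref{thm:main} gives $\rtw(H_n;2)\to\infty$.
\end{proof}

\section{Conclusion}

We have determined the treewidth Ramsey number of every graph up to a function of its layout number. The function that our proof gives grows extremely fast, because Lemmas~\ref{lem:ramsey} and~\ref{lem:embed} replace one index of level $k$ by a very large number of indices of level $k-1$. We do not know how much of this growth is necessary.

\begin{qn}
Can the function $f$ in Theorem~\ref{thm:main} be taken to be a tower of bounded height?
\end{qn}

In Case~2 of Proposition~\ref{prop:upper} each piece is joined completely to its attachment set, and the host has many edges that the copy does not use. The argument therefore does not give induced copies.

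\begin{qn}
Does every class of bounded layout number have induced Ramsey graphs of bounded treewidth?
\end{qn}

Finally, the treewidth of a hypergraph can be defined by requiring every edge to lie in a bag. Theorem~\ref{thm:partition} does not refer to the uniformity, but our treatment of even labels does.

\begin{qn}
Which classes of $3$-uniform hypergraphs have Ramsey hypergraphs of bounded treewidth?
\end{qn}

\end{document}
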